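\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}

\def\dd{\mathinner{.\,.}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\lcp}{\mathsf{lcp}}
\newcommand{\IPM}{\mathsf{IPM}}
\newcommand{\Occ}{\mathrm{Occ}_k}
\newcommand{\Ham}{\delta_H}
\newcommand{\pillar}{\texttt{PILLAR}\xspace}

\title{Pattern Matching with Mismatches and Wildcards\\ without Sparsifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of finding the $k$-mismatch occurrences of a length-$m$ pattern, whose $D$ wildcards form $G$ groups, in a text of length at most $3m/2$. Bathie, Charalampopoulos, and Starikovskaya [ESA'24] solved it with $\cO((D+k)(G+k))$ elementary string operations and described the occurrences by as many arithmetic progressions.

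We give a short, self-contained proof of their theorem, with the same bounds. Unless the pattern is almost periodic, a single unweighted round of marking leaves $\cO(D+k)$ candidate positions. Its analysis is one inequality, in which a wildcard counts as a fraction of a mismatch. The proof needs no sparsifiers, no search for approximate occurrences of parts of the pattern, and no earlier result on the structure of approximate occurrences. It also covers exact matching, and it extends to texts that contain wildcards.
\end{abstract}

\section{Introduction}\label{sec:intro}

In pattern matching, we look for a pattern $P$ of length $m$ in a text $T$ of length $n$. Two classical relaxations deal with imperfect data. An unreliable character at a known position can be replaced by a \emph{wildcard} $\lozenge$, which matches everything. For errors at unknown positions, one asks for the \emph{$k$-mismatch occurrences}, that is, the fragments of $T$ that fail to match $P$ in at most $k$ places.

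Each relaxation has a long history. Matching with wildcards takes $\cO(n\log m)$ time using convolutions~\cite{CH02,CC07}. Algorithms for matching with mismatches achieve $\cO(nk)$ time~\cite{LV86,GG86}, $\cO(n\sqrt{k\log k})$ time~\cite{ALP04}, and, up to polylogarithmic factors, $n+k^2n/m$ time~\cite{CFPSS16}. Sharpening a result of Bringmann, K\"unnemann, and Wellnitz~\cite{BKW19}, Charalampopoulos, Kociumaka, and Wellnitz~\cite{CKW20} showed that a pattern without wildcards has $\cO(kn/m)$ occurrences with $k\ge1$ mismatches unless it is close to a string with a short period.

Now let $P$ contain $D$ wildcards that form $G$ \emph{groups}, that is, maximal runs. Treating each wildcard as a forced mismatch, the algorithm of~\cite{CKW20} performs $\cO((D+k)^2\cdot n/m)$ string operations. Bathie, Charalampopoulos, and Starikovskaya~\cite{BCS24} lowered one of the factors $D+k$ to $G+k$. Theirs is the only proof of this bound that we know of.

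\paragraph{The \pillar model and short texts.}
As in~\cite{CKW20,BCS24}, strings are accessed only through the primitives of the \pillar model, which have efficient implementations for explicit, compressed, and dynamic strings. It is enough to consider $n\le 3m/2$, because a longer text can be cut into $\cO(n/m)$ overlapping pieces of that length.

\paragraph{Our results.}
We give a simpler proof of the main theorem of~\cite{BCS24}, in the following form. A string is \emph{solid} if it has no wildcards.

\begin{theorem}\label{thm:main}
Suppose that $P$ has length $m$ and contains $D$ wildcards in $G$ groups, and that $T$ is solid and has length $n\le 3m/2$. For an integer $k\ge0$, put
\[d:=D+k+1\qquad\text{and}\qquad g:=G+k+1.\]
With $\cO(dg)$ \pillar operations and $\cO(dg\log\log d)$ further time,\footnote{We read $\log\log d$ as $1$ when $d<4$.} a deterministic algorithm outputs the $k$-mismatch occurrences of $P$ in $T$ as $\cO(d(G+1))$ arithmetic progressions with a common difference and $\cO(dk)$ additional positions.

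Moreover, there are only $\cO(d)$ occurrences unless $P$ is within Hamming distance $2k$ of a solid string with period $\cO(m/d)$.
\end{theorem}

For $k\ge1$, these are the bounds of~\cite{BCS24}. The factor $G+1$ appears there as $G$; this matters only for $G=0$, where $P=\texttt{a}^m$ and $T=\texttt{a}^n$ show that a progression is needed. For $k=0$, we recover the theorem on exact matching, which has a separate proof in~\cite[Section~3]{BCS24}. For $D=0$, we recover the bounds of~\cite{CKW20}. We also show that the theorem remains true when the text has wildcards too (Theorem~\ref{thm:text}), a case that~\cite{BCS24} does not cover.

\paragraph{Technical overview.}
Following~\cite{CKW20}, the proof in~\cite{BCS24} has three cases: $P$ has many \emph{breaks} (short fragments with no small period), or it has long \emph{repetitive regions} (fragments that follow a small period except at a prescribed number of \emph{misperiods}), or it is almost periodic. In the second case, it computes the approximate occurrences of every region with the algorithm for the third case, and combines them by weighted marking. This works only if no region is dense in wildcards. The regions are therefore grown around \emph{sparsifiers}, precomputed positions whose neighbourhoods have few wildcards at every scale.

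We never search for a repetitive region. Instead, we list $\cO(d)$ positions where $T$ deviates from the region's period, and put one mark on each alignment that brings a misperiod of the region onto a listed position. If a region has $t$ misperiods and $D'$ wildcards, and an alignment gives it $k'$ mismatches, then that alignment receives at least
\[t-k'-D'\cdot g/d\]
marks from it. A break that marks its exact occurrences obeys the same bound with $t=1$. The bound is linear, so we can sum it over any mixture of breaks and repetitive regions. The wildcards then cost $\cO(g)$ marks in total, \emph{however they are distributed}. This removes the sparsifiers, the weights, the nested pattern matching instances, and the need to treat the first two cases separately.

Several ingredients are not ours. Growing a region until its misperiods reach a given density, synchronising with the text by a majority vote, and counting aligned pairs of misperiods to bound the number of occurrences all come from~\cite{CKW20}. Misperiods serve as anchors for candidates in~\cite{BKW19} and in the exact algorithm of~\cite{BCS24}. Verifying only the heavily marked positions is the counting filter of Amir, Lewenstein, and Porat~\cite{ALP04}. Our almost periodic case is a compact version of the sweep in~\cite{BKW19,CKW20,BCS24}. What we add is the direct marking scheme and its analysis.

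\paragraph{Organisation of the paper.}
Section~\ref{sec:prel} fixes the model and describes a subroutine for listing misperiods of the text. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:text} treats wildcards in the text. Appendix~\ref{sec:omitted} proves two routine facts.

\section{Preliminaries}\label{sec:prel}

We write $[i\dd j)=\{i,\dots,j-1\}$ and $[i\dd j]=\{i,\dots,j\}$. Strings are indexed from $0$, and $U[i\dd j)$ is the \emph{fragment} $U[i]\cdots U[j-1]$. Two characters \emph{mismatch} if both are solid and they differ. The number of mismatches between equal-length strings $U$ and $V$ is denoted by $\Ham(U,V)$. We may assume that $n\ge m$, and we seek the set
\[\Occ:=\{i\in[0\dd n-m]:\Ham(P,T[i\dd i+m))\le k\}.\]
For a solid string $B$, let $\per(B)$ be the least $q\ge1$ such that $B[x]=B[x+q]$ whenever both sides are defined. Distinct exact occurrences of $B$ start at least $\per(B)$ positions apart. The prefix of $B$ of length $\per(B)$ is primitive, that is, its rotations are pairwise distinct~\cite{CHL07}.

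We use two general-purpose algorithms. Han's algorithm~\cite{Han04} deterministically sorts $N$ word-size integers in $\cO(N\log\log N)$ time. The Boyer--Moore vote~\cite{BM91} uses $\cO(N)$ time and equality tests to select one of $N$ items; if more than half of the items are equal, it selects one of those.

\paragraph{The \pillar model.}
In this model~\cite{CKW20}, one operation extracts a fragment, returns its length or one of its characters, or answers one of the following queries on fragments $U$ and $V$:
\begin{itemize}
\item $\lcp(U,V)$ and $\lcp^R(U,V)$: the length of their longest common prefix and suffix, respectively;
\item $\IPM(U,V)$, for $|V|<2|U|$: the exact occurrences of $U$ in $V$, as an arithmetic progression.
\end{itemize}
As in~\cite{BCS24}, these operations see $\lozenge$ as an ordinary extra letter, and the input includes the sorted list of endpoints of the groups of wildcards. \emph{Time in the \pillar model} counts both these operations and word RAM steps.

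\begin{fact}[cf.~\cite{CKW20}]\label{fact:period}
For a solid fragment $B$, we can test whether $\per(B)\le|B|/2$, and if so find $\per(B)$, in $\cO(1)$ time in the \pillar model.
\end{fact}

\paragraph{Misperiods.}
Let $B$ be a solid fragment of $P$ with $q:=\per(B)\le|B|/2$. Its \emph{periodic extension} is the sequence $Z$, indexed by all integers, that has period $q$ and agrees with $P$ on the positions of $B$. We represent $Z$ by $B$ and $q$. By primitivity, $Z[x\dd x+q)$ occurs exactly once in $B[0\dd 2q-1)$, and this occurrence determines $x\bmod q$. With respect to $Z$, the \emph{misperiods} of $P$, and those of $T$ for a shift $i\in\mathbb{Z}$, are the elements of
\[X:=\{x\in[0\dd m):P[x]\notin\{\lozenge,Z[x]\}\}
\quad\text{and}\quad
M_i:=\{y\in[0\dd n):T[y]\ne Z[y-i]\}.\]
Note that $M_i$ depends only on $i\bmod q$.

\begin{fact}[Kangaroo jumps, cf.~\cite{LV86,GG86}]\label{fact:kangaroo}
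In the \pillar model, testing whether $i\in\Occ$ takes $\cO(g)$ time. Starting anywhere and moving in either direction, we can list the next $j$ elements of $X$ one by one in $\cO(j+G+1)$ time, and those of $M_i$ in $\cO(j+1)$ time, stopping early if they run out.
\end{fact}

\paragraph{Probes.}
The following subroutine finds the misperiods of $T$ around a position $c$ without being told the shift. We call it a \emph{probe} at $c$ with \emph{budget} $e$. Its idea is that of~\cite[Lemma~4.6]{CKW20}.

\begin{lemma}\label{lem:probe}
Let $Z$ be a periodic extension with period $q$, let $e\ge1$, and let $[c\dd c+2eq)\subseteq[0\dd n)$. In $\cO(e)$ time in the \pillar model, we can compute an integer $\varphi$ and a set $Y\subseteq M_\varphi$ of size at most $2e$ such that, for every interval $J$ with $[c\dd c+2eq)\subseteq J\subseteq[0\dd n)$:
\begin{enumerate}[(a)]
\item if $|Y\cap J|<e$, then $Y\cap J=M_\varphi\cap J$;
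\item if $|M_i\cap J|<e$ for an integer $i$, then $i\equiv\varphi\pmod q$ and $M_i\cap J\subseteq Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Cut $T[c\dd c+2eq)$ into $2e$ blocks of length $q$, and select one of them, $U$, by the Boyer--Moore vote. With the query $\IPM(U,B[0\dd 2q-1))$, find the unique $\varphi\in[0\dd q)$ such that $U=Z[c-\varphi\dd c-\varphi+q)$; if there is none, put $\varphi:=0$. Let $Y$ consist of the last $e$ elements of $M_\varphi$ before $c$ and the first $e$ from $c$ onwards, taking all elements on a side that has fewer. Fact~\ref{fact:kangaroo} gives the running time.

If $J$ contains an element of $M_\varphi\setminus Y$, then it also contains the $e$ elements of $Y$ on the same side of $c$. This proves (a). If $|M_i\cap J|<e$, then more than half of the blocks are equal to $Z[c-i\dd c-i+q)$, and hence so is $U$. Thus $i\equiv\varphi\pmod q$ and $Y\subseteq M_\varphi=M_i$, so (b) follows from (a).
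\end{proof}

\section{Matching with Mismatches and Wildcards in the \pillar Model}\label{sec:main}

If $m<16d$, there are $\cO(d)$ alignments, and testing each with Fact~\ref{fact:kangaroo} proves Theorem~\ref{thm:main}. From now on, let $m\ge16d$ and put $L:=\lfloor m/(8g)\rfloor$ and $w:=\lceil d/g\rceil$. Since $g\le d$, we have
\begin{equation}\label{eq:param}
8g\le m/L\le16g\qquad\text{and}\qquad d\le wg\le2d.
\end{equation}
Call a period $q$ \emph{small} if $q\le L/(16w)$. For a fragment $R$ of $P$ with $|R|\ge L$, put
\[t_R:=\lceil|R|/L\rceil\le2|R|/L\qquad\text{and}\qquad e_R:=2wt_R.\]
These choices make the blocks of a probe with budget $e_R$ fit into half the length of $R$:
\begin{equation}\label{eq:fit}
2e_Rq\le t_RL/4\le|R|/2\qquad\text{for every small }q.
\end{equation}

\subsection{Covering the Pattern with Regions}

A \emph{region} is a fragment $R$ of $P$ of one of two kinds.
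\begin{itemize}
\item A \emph{break} is solid, has length $L$, and $\per(R)$ is not small. Here $t_R=1$.
\item A \emph{repetitive region} has length at least $L$ and contains exactly $t_R$ misperiods with respect to some periodic extension with a small period. It is stored with this extension and these misperiods.
\end{itemize}
A repetitive region may contain any number of wildcards.

\begin{lemma}\label{lem:cover}
In $\cO(g^2)$ time in the \pillar model, we can compute one of the following:
\begin{enumerate}[(I)]
\item a periodic extension $Z$ with a small period $q$, along with the set $X$ of misperiods of $P$, such that $|X|<m/L$;
\item a family of regions with $6g\le\sum_Rt_R\le64g$ that covers each position of $P$ at most twice.
\end{enumerate}
\end{lemma}
\begin{proof}
Repeat the following step for as long as possible. Let $B$ be the leftmost solid fragment of length $L$ that lies to the right of all regions found so far. If $\per(B)$ is not small, add $B$ as a break. Otherwise, take the periodic extension of $B$ and grow $R:=B$ one position at a time: to the right until the end of $P$, and to the left afterwards. Stop as soon as $R$ contains at least $|R|/L$ misperiods. If this never happens, not even for $R=P$, return outcome (I). If it does, then $R$ has at least $t_R$ misperiods, while one position earlier it had fewer than $|R|/L$. So it has exactly $t_R$, and we add it as a repetitive region.

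Suppose that outcome (I) is never returned. Only the last region can have grown to the left, so the others are pairwise disjoint and no position is covered more than twice. Hence $\sum_Rt_R\le4m/L\le64g$. By the greedy choice, no solid fragment of length $L$ starts at an uncovered position. Thus each of the at most $G+1$ maximal solid fragments of $P$ has fewer than $L$ uncovered positions, and
\[\sum_Rt_R\ \ge\ \frac{m-D-(G+1)L}{L}\ \ge\ \frac{15m}{16L}-g\ \ge\ 6g.\]

The fragments $B$ are disjoint, so there are at most $m/L=\cO(g)$ steps. Growth can stop only at a misperiod, so a step just jumps through at most $\lceil m/L\rceil$ misperiods. This takes $\cO(g)$ time by Facts~\ref{fact:period} and~\ref{fact:kangaroo}.
\end{proof}

\subsection{The Almost Periodic Case}

\begin{lemma}\label{lem:periodic}
Given outcome (I), we can compute $\Occ$ within the bounds of Theorem~\ref{thm:main}, as $\cO(d(G+1))$ progressions with difference $q$ and $\cO(dk)$ additional positions. If $|X|>2k$, then $|\Occ|=\cO(d)$.
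\end{lemma}
\begin{proof}
Let $e:=e_P$. By~\eqref{eq:param}, we have $e=\cO(d)$ and $|X|+D+k<t_P+d\le e$. Therefore,
\begin{equation}\label{eq:close}
\text{a solid string within distance $k$ of $P$ differs from $Z[0\dd m)$ in fewer than $e$ places.}
\end{equation}
Let $\varphi$ and $Y$ be the result of a probe at $n-m$ with budget $e$. Every window $J_i:=[i\dd i+m)$ with $i\in[0\dd n-m]$ contains $[n-m\dd m)$, which has length at least $m/2$. So, by~\eqref{eq:fit}, Lemma~\ref{lem:probe} applies to all these windows. Its part (b) and~\eqref{eq:close} give
\[\Occ\subseteq I:=\{i\in[0\dd n-m]:i\equiv\varphi\pmod q\}.\]

For the analysis, define $T'[y]:=T[y]$ for $y\in Y$ and $T'[y]:=Z[y-\varphi]$ for all other $y$. Let $i\in I$. If either of $T[i\dd i+m)$ and $T'[i\dd i+m)$ is within distance $k$ of $P$, then $|Y\cap J_i|<e$ by~\eqref{eq:close}, and so the two strings are equal by part (a). Hence $i\in\Occ$ if and only if $\Ham(P,T'[i\dd i+m))\le k$. This distance equals $a(i)-b(i)$, where
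\begin{align*}
a(i)&:=|X|+|\{y\in Y:y-i\text{ is a solid position of }P\}|,\\
b(i)&:=\sum_{(x,y)\in X\times Y,\ y-x=i}\bigl(1+\mathbf{1}_{P[x]=T[y]}\bigr).
\end{align*}
Indeed, consider a solid position $x$ of $P$ and the conditions $x\in X$ and $i+x\in Y$. If neither holds, $x$ is a match. If exactly one holds, $x$ is a mismatch and $a$ counts it once. If both hold, $a$ counts it twice and $b$ corrects the count.

Each pair formed by an element of $Y$ and a maximal solid fragment of $P$ adds $1$ to $a$ on an interval of shifts. So $a$ is a step function with at most $2(G+1)|Y|=\cO(d(G+1))$ jumps. Sort these jumps together with the $|X||Y|=\cO(dg)$ differences $y-x$, in $\cO(dg\log\log d)$ time, and sweep over them. For each interval between jumps on which $a\le k$, output its intersection with $I$, which is a progression. Every other occurrence $i$ has $a(i)>k\ge a(i)-b(i)$, so it is one of the differences, and we output it when the sweep reaches it.

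If $|X|\le2k$, there are $\cO(dk)$ differences. If $|X|>2k$, every occurrence equals $y-x$ for at least $|X|-k>|X|/2$ pairs in $X\times Y$. Then $|\Occ|\le2|Y|=\cO(d)$, and we regard the additional positions as one-term progressions.
\end{proof}

\subsection{The Remaining Case}

\begin{lemma}\label{lem:marking}
Given outcome (II), we have $|\Occ|=\cO(d)$, and we can list $\Occ$ within the bounds of Theorem~\ref{thm:main}.
\end{lemma}
\begin{proof}
Each region $R=P[r\dd r+\ell)$ places $\cO(dt_R)$ marks, in $\cO(dt_R)$ time in the \pillar model, as follows.
\begin{itemize}
\item If $R$ is a break, mark $j-r$ for every exact occurrence $j$ of $R$ in $T$. As $\per(R)$ is not small, there are at most $1+16wn/L=\cO(d)$ of them. They are found by $\cO(n/L)=\cO(g)$ $\IPM$ queries, on the fragments of $T$ of length $2L-1$ that start at multiples of $L$ (truncated at the end of $T$).
\item If $R$ is repetitive, use its extension $Z$ to probe with budget $e_R$ at every multiple of $\lceil\ell/2\rceil$ where the blocks fit in $T$. Concatenate the returned sets into a list $Y_R$; it has length $\cO(e_Rn/\ell)=\cO(wn/L)=\cO(d)$. Mark $y-x$ for every $y$ in $Y_R$ and each of the $t_R$ misperiods $x$ in $R$.
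\end{itemize}
Fix $i\in\Occ$. Let $k_R$ be the number of mismatches of this occurrence inside $R$, and let $D_R$ be the number of wildcards in $R$.

\begin{claim}\label{claim:marks}
Every region $R$ places at least $t_R-k_R-D_R/w$ marks on $i$.
\end{claim}
\begin{proof}
We may assume that $k_R+D_R/w<t_R$. For a break, this forces $k_R=0$, so $R$ occurs exactly at $i+r$ and marks $i$.

For a repetitive region, let $J:=[i+r\dd i+r+\ell)$. Every element of $M_i\cap J$ is aligned with a misperiod, a mismatch, or a wildcard of $R$. Hence
\[|M_i\cap J|\le t_R+k_R+D_R<t_R+wt_R\le e_R.\]
One of the first $\lceil\ell/2\rceil$ elements of $J$ is a multiple $c$ of $\lceil\ell/2\rceil$, and $[c\dd c+2e_Rq)\subseteq J$ by~\eqref{eq:fit}. So we probed at $c$, and Lemma~\ref{lem:probe}(b) shows that $Y_R$ contains $M_i\cap J$. At least $t_R-k_R$ of the misperiods $x$ in $R$ satisfy $T[i+x]=P[x]\ne Z[x]$. Each of them has $i+x\in M_i\cap J$ and thus marks $i$.
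\end{proof}

No position of $P$ is covered more than twice, so $\sum_Rk_R\le2k$ and $\sum_RD_R/w\le2D/w\le2g$. The number of marks on $i$ is therefore at least
\begin{equation}\label{eq:total}
6g-2k-2g\ \ge\ g.
\end{equation}
There are $\cO(d\sum_Rt_R)=\cO(dg)$ marks in all, so only $\cO(d)$ positions have $g$ or more. We find them by sorting the marks in $\cO(dg\log\log d)$ time, and test each in $\cO(g)$ time using Fact~\ref{fact:kangaroo}.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}.}
Run the algorithm of Lemma~\ref{lem:cover}, which takes $\cO(g^2)=\cO(dg)$ time in the \pillar model. For outcome (I), apply Lemma~\ref{lem:periodic}. For outcome (II), apply Lemma~\ref{lem:marking} and report the occurrences as one-term progressions. The two lemmas give $|\Occ|=\cO(d)$ except for outcome (I) with $|X|\le2k$. In that case, $P$ is within distance $2k$ of $Z[0\dd m)$, which has period $q\le L/(16w)\le m/(128d)$.\qed

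\section{Wildcards in the Text}\label{sec:text}

The numbers $D_R$ appear only in the analysis, so they are free to depend on the alignment. This gives the following extension.

\begin{theorem}\label{thm:text}
Theorem~\ref{thm:main} also holds when $T$ contains wildcards, with $D$ and $G$ counting the wildcards and groups of $P$ and $T$ together.
\end{theorem}
\begin{proof}
Keep the definition of $M_i$, so that every wildcard of $T$ belongs to $M_i$. Fact~\ref{fact:kangaroo} and Lemmas~\ref{lem:probe} and~\ref{lem:cover} hold with the same proofs.

In Lemma~\ref{lem:periodic}, statement~\eqref{eq:close} holds for the windows of $T$ and $T'$, because $D$ now includes their wildcards. The only change is that $a$ counts just those $y\in Y$ for which $T[y]$ is solid. A wildcard of $T'$ then contributes $1-1=0$ to $a-b$ if it faces an element of $X$, and $0$ otherwise, as it should.

In Lemma~\ref{lem:marking}, the algorithm is unchanged. Let $D_R$ also count the wildcards of $T$ that face $R$ in the occurrence $i$; we still have $\sum_RD_R\le2D$. Claim~\ref{claim:marks} holds for repetitive regions, since a misperiod $x$ that faces a wildcard also has $i+x\in M_i$. It can fail only for a break that faces a wildcard, and then by at most one mark. Breaks are disjoint and have length $L$, so a group of $h$ wildcards faces at most $h/L+2$ of them. The loss is thus at most $D/L+2G\le g+2G$, as $D\le m/16$. In place of~\eqref{eq:total}, we get at least $6g-2k-2g-(g+2G)\ge g$ marks.
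\end{proof}

\appendix

\section{Omitted Proofs from Section~\ref{sec:prel}}\label{sec:omitted}

\begin{proof}[Proof of Fact~\ref{fact:period}]
We may assume that $|B|\ge2$. With one $\IPM$ query on $B[1\dd|B|)$, find the least $p\ge1$ at which $B[0\dd\lceil|B|/2\rceil)$ occurs in $B$. If $q:=\per(B)\le|B|/2$, then $p=q$: there is an occurrence at $q$, and an earlier one would make $B[0\dd q)$ equal to a non-trivial rotation of itself. So it suffices to check that $p$ exists, that $p\le|B|/2$, and, with one $\lcp$ query, that $p$ is a period of $B$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:kangaroo}]
To test whether $i\in\Occ$, use the list of groups to split the alignment into at most $G+1$ maximal stretches without wildcards. Within a stretch, each $\lcp$ query reaches either the next mismatch or the end of the stretch. We stop after $k+1$ mismatches.

The elements of $X$ and $M_i$ are listed in the same way by comparing with $Z$; for $M_i$, the whole text is one stretch. It remains to find the longest common prefix of a fragment $U$ and $Z[x]Z[x+1]\cdots$ with $\cO(1)$ operations. First compare $U$ with the copy of $Z[x\dd x+q)$ in $B$. If fewer than $q$ characters agree, this gives the answer. Otherwise, the answer is $q+\lcp(U,U[q\dd|U|))$. The leftward direction is symmetric, using $\lcp^R$.
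\end{proof}

\end{document}
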